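\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Lyapunov exponents and eigenvalues of long random matrix products:\\ the exact range of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the product of $M$ independent $n\times n$ matrices with i.i.d.\ entries of mean zero and finite variance, as $M$ and $n$ both tend to infinity. We find a necessary and sufficient condition, in terms of the concentration function of the entries, for the $M$-th roots of the singular values to follow Newman's triangle law. The same condition is necessary and sufficient for the $M$-th roots of the eigenvalues to follow the circular law. For entries with an atom, such as random signs, the condition is $\log M=o(n^2)$.

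As a consequence, we determine all entry distributions of finite variance whose Lyapunov exponents obey the triangle law. Isopi and Newman proved this law assuming a bounded density and a finite fourth moment. We show that it holds unless the second Lyapunov exponent equals $-\infty$ in every dimension.
\end{abstract}

\section{Introduction}

Let $\xi$ be a complex (possibly real) random variable with $\E\xi=0$ and $\E|\xi|^2=1$. Let $X_1,X_2,\dots$ be independent $n\times n$ matrices whose entries are independent copies of $\xi/\sqrt n$, and put $\Pi=X_M\cdots X_1$. Newman \cite{New} found that for Gaussian $\xi$, if first $M\to\infty$ and then $n\to\infty$, the $M$-th roots of the singular values of $\Pi$ follow the \emph{triangle law}, which has density $2x$ on $[0,1]$. Isopi and Newman \cite{IN} extended this to entries with a bounded density and a finite fourth moment. Under hypotheses of the same kind, Hanin and Jiang \cite{HJ} allowed $M$ and $n$ to grow at any relative rate; see \cite{HP} for the Gaussian case.

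The eigenvalues of $\Pi$ are understood for fixed $M$ \cite{GT,OS}. For unrestricted $M$, the strongest result we know is that of Han and Song \cite{HS}. They prove the circular law for every doubly stochastic variance profile whose largest variance tends to zero, under a Dini-type condition on the concentration function of $\xi$. This covers the linearization of $\Pi$ described below.

All of these results for unrestricted $M$ exclude atoms, and so say nothing about products of random sign matrices. The purpose of this paper is to decide, for every $\xi$ and every sequence $M=M_n\to\infty$, whether the two laws hold. One step of our proof resembles an argument which Chaudhuri, Jain and Pillai \cite{CJP} used to bound the least singular value of the linearization for fixed $M$. Consequences for Lyapunov exponents and for variance profiles are given in Section~\ref{sec:app}.

\subsection{The triangle law and the circular law for long products}

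We write $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ for the singular values of a matrix $A$. Let $Y$ be the $Mn\times Mn$ linearization
\[
Y=\begin{bmatrix}
0&0&\cdots&0&X_M\\
X_1&0&\cdots&0&0\\
0&X_2&\cdots&0&0\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
0&0&\cdots&X_{M-1}&0
\end{bmatrix}.
\]
Since $\det(z-Y)=\det(z^M-\Pi)$, the eigenvalues of $Y$ are all the $M$-th roots of the eigenvalues of $\Pi$. Define
\[
Q(r)=\sup_{a\in\C}\P(|\xi-a|\le r),\qquad
q(t)=\log\frac1{Q(e^{-t})},\qquad
\kappa(M)=\sup_{1\le t\le M}\frac{\log t}{q(t)}.
\]
The supremum defining $Q$ is attained. The function $q$ is finite and nondecreasing, and $q(1)>0$ because $\xi$ has variance one.

\begin{theorem}\label{thm:main}
Fix $\xi$ with $\E\xi=0$ and $\E|\xi|^2=1$, and let $M=M_n\to\infty$. The following are equivalent as $n\to\infty$.
\begin{enumerate}
\item[(a)] $\kappa(M)=o(n^2)$.
\item[(b)] The measure $\frac1n\sum_j\delta_{\sigma_j(\Pi)^{1/M}}$ converges weakly in probability to the triangle law.
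\item[(c)] The empirical eigenvalue distribution of $Y$ converges weakly in probability to the uniform distribution on the unit disc.
\end{enumerate}
In particular, if $\xi$ has an atom, then (b) and (c) hold if and only if $\log M=o(n^2)$.
\end{theorem}

\begin{remark}
If $Q(r)\le(\log(1/r))^{-\delta}$ for some $\delta>0$ and all small $r$, then $\kappa$ is bounded and there is no restriction on $M$. This is far weaker than a bounded density. Unlike \cite{HJ}, we do not obtain a rate of convergence. When (a) fails, we show that along a subsequence a positive fraction of the $M$-th roots tend to zero, but we do not identify the limiting distribution.
\end{remark}

As in \cite{New,IN}, we follow the volume of a subspace $V_i=X_i\cdots X_1V_0$ of dimension proportional to $n$. The difficulty is that one factor may collapse it. For random signs, any fixed subspace containing $e_1-e_2$ is collapsed with probability at least $2^{-n}$, so a union bound cannot go beyond $\log M=O(n)$. Past that point singular factors do occur, and we have to show that the moving subspace keeps avoiding their kernels.

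In \cite[Proposition 2.9]{CJP}, a vector satisfying all but one of the equations of the linearization is transported along the chain of factors. Only two facts are used: the factors have controlled operator norm, and an independent factor is unlikely to shrink a fixed vector. Our argument involves a similar transport and two analogous facts, with a fixed subspace in place of a fixed vector. Suppose that $X_i$ shrinks some vector of $V_{i-1}$ by a factor $e^{-\ell}$. We carry this vector backwards through about $\log\ell$ windows of $O(\log n)$ factors each. There are two possibilities.
\begin{itemize}
\item The factors we have passed through nearly annihilate a subspace of dimension proportional to $n$. This has probability $\exp(-\Omega(n^2q(\sqrt\ell)))$, which is the source of condition (a).
\item Otherwise, at the end of every window the vector lies very close to a small subspace determined by later factors. Each window prevents this with high probability. Its failure splits into an event adapted to the past and an event adapted to the future, so the failure probabilities of different windows can be multiplied.
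\end{itemize}
The use of contraction to decouple the windows is in the spirit of Guivarc'h's regularity theorem for stationary measures (see \cite{BQ}), which concerns invertible matrices of fixed size.

\subsection{Applications of Theorem \ref{thm:main}}\label{sec:app}

For fixed $n$, the Lyapunov exponents $\gamma_j^{(n)}=\lim_{M\to\infty}M^{-1}\log\sigma_j(\Pi)$ exist almost surely and are constants in $[-\infty,\infty)$. This is the Furstenberg--Kesten theorem applied to exterior powers. The next result gives the exact hypothesis for the theorem of Isopi and Newman.

\begin{theorem}\label{thm:lyap}
Let $\E\xi=0$ and $\E|\xi|^2=1$. If there is $\delta>0$ such that $Q(e^{-t})\le t^{-\delta}$ for all $t\ge1$, then $\frac1n\sum_j\delta_{\exp\gamma_j^{(n)}}$ converges weakly to the triangle law. If there is no such $\delta$, then $\gamma_2^{(n)}=-\infty$ for every $n\ge2$.
\end{theorem}

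Theorem \ref{thm:main} also bears on random matrices with structured sparsity. The variance profile of $Y$ is doubly stochastic, with largest entry $1/n$. Tikhomirov \cite[Section 5, Problem 9]{Tik} asked whether such profiles give the circular law whenever the largest variance decays polynomially in the dimension. For the cyclic profile with $M\to\infty$, the answer is yes for every $\xi$ of finite variance, and in a much larger range. On the other hand, the theorem of \cite{HS}, which allows any rate of decay, does not extend to any distribution with an atom. We do not settle Tikhomirov's question for arbitrary profiles. For band profiles, see \cite{Han}.

\section{Proof of Theorem \ref{thm:main}}

Throughout, $X$ is a matrix distributed as $X_1$, and $n$ is sufficiently large. Constants may depend on $\xi$ and on the fixed parameters $\alpha$ and $\theta$ introduced below. We write $\|\cdot\|$ for the Euclidean and operator norms, and $P_E$ for the orthogonal projection onto $E$. For a subspace $V$, we let $\sigma_{\min}(A|_V)$ and $\vol(A|_V)$ denote the smallest singular value and the product of the singular values of the restriction of $A$ to $V$. Set
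\[
\Lambda_k(A)=\sum_{j\le k}\log\sigma_j(A),\qquad h(x)=\frac12\int_0^x\log(1-u)\,du.
\]
Any product $C$ of distinct factors, including the empty product, has $\E\|C\|_{\HS}^2=n$. Hence
\begin{equation}\label{eq:norm}
\P(\|C\|>x)\le n/x^2.
\end{equation}

\subsection{Estimates on small singular values}

We will use the following standard fact. Every $k$-dimensional subspace of $\C^p$, $p\le n$, is the range of a $p\times k$ matrix $W$ which contains the identity $I_k$ in some $k$ of its rows and has all entries of modulus at most one. To see this, normalize any basis by a $k\times k$ submatrix of largest determinant and apply Cramer's rule. We call $W$ a \emph{reduced basis}. Note that $\|W\|\le n$.

\begin{lemma}\label{lem:compress}
Let $E,F\subset\C^n$ be subspaces with $\dim E-\dim F\ge d\ge0$, let $A$ be a deterministic matrix, and let $t\ge1$ and $r\ge1$. The probability that at least $r$ of the $\dim F$ singular values of $P_E(X+A)|_F$ are at most $n^{-4}e^{-t}$ is at most $(ne^{-dq(t)})^r$.
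\end{lemma}

\begin{proof}
Let $W_E,W_F$ be reduced bases, with identity rows $I$ and $J$ respectively. Then
\[
Z:=W_E^*(X+A)W_F=X_{I,J}+A',
\]
where $A'$ depends only on the entries of $X$ outside $I\times J$. Condition on those entries. On the event in question, $\|Zv\|\le n^{-2}e^{-t}\|v\|$ on some $r$-dimensional subspace. Taking a reduced basis of that subspace, we find a set $R$ of $r$ columns of $Z$, each within $n^{-3/2}e^{-t}$ of the span $H$ of the columns outside $R$.

Fix $R$ and condition on the columns outside it. Let $W$ be a reduced basis of $H^\perp$. Its set $J'$ of identity rows has size at least $d$. A column $y$ within $n^{-3/2}e^{-t}$ of $H$ satisfies $\|W^*y\|\le n^{-1/2}e^{-t}$. Given the coordinates of $y$ outside $J'$, this confines each of $|J'|$ independent copies of $\xi$ to a disc of radius $e^{-t}$. So it has probability at most $e^{-dq(t)}$. The columns in $R$ are independent, and there are at most $n^r$ choices of $R$.
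\end{proof}

The next lemma says that a short product is very unlikely to lose a positive fraction of its rank.

\begin{lemma}\label{lem:rank}
For integers $m\ge1$ and $1\le d<n/2$, and for $t\ge1$,
\[
\P\Big(\sigma_{n-2d}(X_m\cdots X_1)<(n^{-4}e^{-t})^m\Big)\le\big(mn\,e^{-dq(t)}\big)^d.
\]
\end{lemma}

\begin{proof}
Put $\delta=n^{-4}e^{-t}$ and fix a subspace $F_0$ of dimension $n-d$. Given $F_{i-1}$, let $r_i$ be the number of singular values of $X_i|_{F_{i-1}}$ which are at most $\delta$. Let $F_i$ be the image under $X_i$ of the span of the right singular vectors belonging to the other singular values. Pulling $F_m$ back step by step gives a subspace of dimension $n-d-\sum_ir_i$ on which $\|X_m\cdots X_1x\|\ge\delta^m\|x\|$.

The event in the statement therefore implies $\sum_i r_i\ge d$. In that case there are integers $0\le r_i'\le r_i$ with sum $d$, and there are at most $m^d$ such sequences $(r_i')$. Apply Lemma \ref{lem:compress} with $E=\C^n$ to each factor in turn, conditionally on the earlier ones. For a fixed sequence, the probability that $r_i\ge r_i'$ for all $i$ is at most $(ne^{-dq(t)})^d$.
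\end{proof}

\subsection{Volumes of subspaces}

We use the Marchenko--Pastur theorem in the following form, which is the case of \cite{Sil} where the population covariance is a projection. Let $0<\alpha<\beta\le1$, let $\dim V=\lfloor\alpha n\rfloor$, and let $X'$ consist of the first $\lfloor\beta n\rfloor$ rows of $X$. Then the empirical distribution of the squared singular values of $X'|_V$ converges in probability to the Marchenko--Pastur law on $[(\sqrt\beta-\sqrt\alpha)^2,(\sqrt\beta+\sqrt\alpha)^2]$. This holds for every sequence of subspaces, and hence uniformly in $V$. For $\beta=1$, the integral of $\log x$ against the limit law is $2h(\alpha)/\alpha$.

\begin{lemma}\label{lem:step}
For every $\alpha\in(0,1)$ there are $c_\alpha\in(0,1)$ and $c>0$ such that, uniformly over subspaces $V$ of dimension $\lfloor\alpha n\rfloor$,
\begin{gather}
\P\big(\sigma_{\min}(X|_V)<c_\alpha\big)\le e^{-cn},\label{eq:smin}\\
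\E\Big[\big(nh(\alpha)-\log\vol(X|_V)\big)_+\,;\ \sigma_{\min}(X|_V)\ge c_\alpha\Big]=o(n).\label{eq:vol}
\end{gather}
\end{lemma}

\begin{proof}
Take $\beta=(1+\alpha)/2$ and $b=(\sqrt\beta-\sqrt\alpha)/2$. Let $X'$ be as above, and let $X''$ consist of the other $n''$ rows, which we write as $x_i/\sqrt n$. Let $V'\subset V$ be spanned by the right singular vectors of $X'|_V$ with singular value less than $b$. Then $\E\dim V'=o(n)$, and changing one row changes $\dim V'$ by at most two. By the bounded differences inequality, for each fixed $\delta>0$ we have $\dim V'\le\delta n$ except with exponentially small probability. Condition on such an $X'$, and let
\[
\mathcal T=\{v\in V:\|v\|=1,\ \|X'v\|\le b\sqrt\delta\}.
\]
Every $v\in\mathcal T$ is within $\sqrt\delta$ of $V'$. It remains to bound $\|X''v\|$ from below on $\mathcal T$. For this we use the small ball method \cite{KM}.

Let $\psi(u)=\min(|\mathrm{Re}\,u|,1)+\min(|\mathrm{Im}\,u|,1)$. For a unit vector $v$, symmetrization, Khintchine's inequality and concavity of the square root give
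\[
\E|x_iv|\ge\frac1{2\sqrt2}\,\E\Big(\sum_j|v_j|^2|x_{ij}|^2\Big)^{1/2}\ge\frac{\E|\xi|}{2\sqrt2}.
\]
Since $\E|x_iv|^2=1$, the Paley--Zygmund inequality gives $\E\psi(x_iv)\ge c_0$ for a constant $c_0=c_0(\xi)>0$. Let $g=\sum_i\pm x_i^*$, with independent random signs. By symmetrization and the contraction principle,
\[
\E\sup_{v\in\mathcal T}\Big|\sum_i\big(\psi(x_iv)-\E\psi(x_iv)\big)\Big|
\le8\,\E\big(\|P_{V'}g\|+\sqrt\delta\,\|g\|\big)\le16\sqrt\delta\,n.
\]
Choose $\delta$ so that the right side is at most $c_0n''/4$. The function $\psi$ is bounded, so bounded differences apply again. Except with exponentially small probability, every $v\in\mathcal T$ satisfies
\[
c_0n''/2\le\sum_i\psi(x_iv)\le\sqrt2\,n\,\|X''v\|.
\]
This proves \eqref{eq:smin}. We may take $c_\alpha<1-\sqrt\alpha$.

For \eqref{eq:vol}, let $f(x)=\log\min(\max(x,c_\alpha),2)$. When $\sigma_{\min}(X|_V)\ge c_\alpha$, we have $\log\vol(X|_V)\ge\sum_jf(\sigma_j(X|_V))$. This sum divided by $n$ is bounded, and it tends to $h(\alpha)$ in probability by the Marchenko--Pastur theorem.
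\end{proof}

The upper bound on volumes holds without any restriction on $M$.

\begin{lemma}\label{lem:upper}
If $M\to\infty$, then with probability $1-o(1)$ we have $\Lambda_k(\Pi)\le Mn\,(h(k/n)+o(1))$, uniformly in $0\le k\le n$.
\end{lemma}

\begin{proof}
For sets $I,J,J'$ of size $k$, the expectation of $\overline{\det X_{I,J}}\det X_{I,J'}$ is $k!/n^k$ if $J=J'$ and is zero otherwise. Thus $\E(\wedge^kX)^*(\wedge^kX)$ is the identity multiplied by $\prod_{j<k}(1-j/n)$. It follows that
\[
\E e^{2\Lambda_k(\Pi)}\le\E\|{\wedge^k\Pi}\|_{\HS}^2=\binom nk\prod_{j<k}\Big(1-\frac jn\Big)^M\le2^n\exp\big(2Mn\,h(k/n)+M(1+\log n)\big).
\]
By Markov's inequality, $\Lambda_k(\Pi)\le Mn\,h(k/n)+M(1+\log n)/2+n$ for all $k$, except with probability $n(2/e^2)^n$.
\end{proof}

For the lower bound, fix $\alpha\in(0,1)$ and a deterministic subspace $V_0$ of dimension $k=\lfloor\alpha n\rfloor$. Let $V_i$ be a $k$-dimensional subspace containing $X_iV_{i-1}$, chosen as a measurable function of $X_1,\dots,X_i$. Put
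\[
\tau_i=\sigma_{\min}(X_i|_{V_{i-1}}).
\]
If $\tau_i>0$, then $V_i=X_iV_{i-1}$.

\begin{lemma}\label{lem:reduce}
Let $M\to\infty$. Suppose that for each $\alpha\in(0,1)$ there is an event $\Omega$ of probability $1-o(1)$, on which $\tau_1,\dots,\tau_M>0$, such that
\begin{equation}\label{eq:loss}
\sum_{i\le M}\E\big[\log(1/\tau_i)\,;\ \tau_i<c_\alpha,\ \Omega\big]=o(M).
\end{equation}
Then for each $\alpha\in(0,1)$, in probability,
\begin{equation}\label{eq:limits}
\frac{\Lambda_{\lfloor\alpha n\rfloor}(\Pi)}{Mn}\to h(\alpha),\qquad
\sigma_{\lfloor\alpha n\rfloor}(\Pi)^{1/M}\to\sqrt{1-\alpha}.
\end{equation}
In particular, \eqref{eq:limits} holds whenever $M\to\infty$ and $M\le n^3$.
\end{lemma}

\begin{proof}
Let $D_i=(nh(\alpha)-\log\vol(X_i|_{V_{i-1}}))_+$. On $\Omega$ the volumes multiply, so
\[
\Lambda_k(\Pi)\ge\log\vol(\Pi|_{V_0})\ge Mn\,h(\alpha)-\sum_iD_i.
\]
If $\tau_i<c_\alpha$, then $D_i\le n\log(1/\tau_i)$. Hence \eqref{eq:vol} and \eqref{eq:loss} give $\E[\sum_iD_i;\Omega]=o(Mn)$. Together with Lemma \ref{lem:upper}, this proves the first limit. For $k'<k<k''$,
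\[
\frac{\Lambda_{k''}(\Pi)-\Lambda_k(\Pi)}{k''-k}\le\log\sigma_k(\Pi)\le\frac{\Lambda_k(\Pi)-\Lambda_{k'}(\Pi)}{k-k'}.
\]
The second limit follows because $h'(\alpha)=\log\sqrt{1-\alpha}$. If $M\le n^3$, we may take $\Omega=\{\tau_i\ge c_\alpha\text{ for all }i\le M\}$, by \eqref{eq:smin}.
\end{proof}

\subsection{The singular values}

In this subsection we verify \eqref{eq:loss} for long products. The main estimate is the following tail bound on the loss at a single step.

\begin{proposition}\label{prop:key}
For every $\alpha\in(0,1)$ there is $c_*>0$ such that the following holds for all large $n$. If $\kappa(M)\le c_*n^2$, $n^3<i\le M$ and $n^6\le\ell\le i^2$, then
\[
\P\big(\tau_i\le e^{-\ell}\ \text{and}\ \tau_1,\dots,\tau_{i-1}>0\big)\le\ell^{-2}.
\]
\end{proposition}

\begin{proof}
Set
\[
\varepsilon=(c_\alpha/10)^2,\quad c_*=\varepsilon^2/12,\quad d=\lceil\varepsilon n\rceil,\quad T=\lceil10\log n\rceil,\quad L=\lceil\log\ell\rceil,
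\]
and $m=L(T+1)+1$. Since $\ell\ge n^6$, we have $m=O(\log^2\ell)$. In particular $m\le\sqrt\ell/8\le i$.

Divide the $L(T+1)$ factors preceding $X_i$ into $L$ consecutive windows. For $1\le j\le L$, window $j$ consists of the indices in $(b_j,e_j]$, where
\[
e_j=i-1-(L-j)(T+1),\qquad b_j=e_j-T-1.
\]
Define
\[
A_j=X_{e_j-1}\cdots X_{b_j+1},\qquad C_j=X_{i-1}\cdots X_{e_j+1},\qquad B_j=X_iC_j,
\]
where $C_L$ is the identity. Let $F_j$ be the span of the first $n-3d$ left singular vectors of $A_j$. Let $U_j$ be the span of the last $2d$ right singular vectors of $B_j$. We choose these subspaces as measurable functions of $A_j$ and $B_j$ respectively.

\medskip\noindent\textbf{Step 1: the factors after each window.}
Let $\mathcal A$ be the event that for all $j\le L$,
\[
\|C_j\|\le e^{\ell/4}\qquad\text{and}\qquad\sigma_{n-2d}(B_j)\ge e^{-\ell/4}.
\]
We apply Lemma \ref{lem:rank} with $t=\sqrt\ell$. Each $B_j$ has at most $m$ factors, and $(n^{-4}e^{-t})^m\ge e^{-2tm}\ge e^{-\ell/4}$. Since $t\le i\le M$, the hypothesis gives
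\[
\log t\le c_*n^2q(t).
\]
Thus $mn=O(n^5q(t)^2)$. As $q(t)\ge q(1)>0$, this is at most $e^{dq(t)/2}$ for large $n$, uniformly in $t$. Consequently,
\[
\big(mn\,e^{-dq(t)}\big)^d\le e^{-\varepsilon^2n^2q(t)/2}\le t^{-\varepsilon^2/(2c_*)}=\ell^{-3}.
\]
Using \eqref{eq:norm} for the matrices $C_j$, we obtain
\begin{equation}\label{eq:A}
\P(\mathcal A^c)\le L\big(\ell^{-3}+ne^{-\ell/2}\big).
\end{equation}

\medskip\noindent\textbf{Step 2: some window is good.}
Call window $j$ \emph{forward good} if
\[
\sigma_{\min}(A_j|_{V_{b_j}})\ge c_\alpha^T\qquad\text{and}\qquad\sigma_{n-3d+1}(A_j)\le(c_\alpha/e)^T.
\]
Given $X_1,\dots,X_{b_j}$, the first inequality fails with probability at most $Te^{-cn}$, by \eqref{eq:smin}. For the second, apply \eqref{eq:limits} to a product of $T$ factors. It shows that $\sigma_{\lfloor(1-4\varepsilon)n\rfloor}(A_j)^{1/T}$ tends in probability to $2\sqrt\varepsilon<c_\alpha/e$. So the second inequality fails with probability $o(1)$.

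Call window $j$ \emph{backward good} if
\[
\|X_{e_j}\|\le n\qquad\text{and}\qquad\sigma_{\min}\big(P_{U_j^\perp}X_{e_j}|_{F_j}\big)\ge e^{-1}n^{-4}.
\]
The subspaces $U_j$ and $F_j$ do not depend on $X_{e_j}$, and $\dim U_j^\perp-\dim F_j=d$. By \eqref{eq:norm} and Lemma \ref{lem:compress}, given all the other factors, this fails with probability at most $1/n+ne^{-dq(1)}$.

Let $p=p_n\to0$ bound both conditional failure probabilities. It does not depend on $i$, $j$ or $\ell$. Forward goodness of window $j$ is determined by the factors with index at most $e_j$. Revealing the windows from first to last, we see that any $s$ prescribed windows all fail to be forward good with probability at most $p^s$. Backward goodness of window $j$ is determined by the factors with index greater than $b_j$. Revealing the windows from last to first gives the same bound for backward goodness.

If no window is good in both senses, then at least half of the windows fail in the same sense. The probability of this is at most
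\begin{equation}\label{eq:windows}
2\cdot2^Lp^{L/2}\le\ell^{-3}.
\end{equation}

\medskip\noindent\textbf{Step 3: transporting the vector.}
Suppose that $\mathcal A$ holds, that window $j$ is good in both senses, and that $\tau_1,\dots,\tau_{i-1}>0$. We show that $\tau_i>e^{-\ell}$.

We have $V_{e_j}=X_{e_j}A_jV_{b_j}$. Let $y$ be a unit vector in $A_jV_{b_j}$. Forward goodness gives
\[
\dist(y,F_j)\le\frac{\sigma_{n-3d+1}(A_j)}{\sigma_{\min}(A_j|_{V_{b_j}})}\le e^{-T}\le n^{-10}.
\]
Backward goodness then gives $\|X_{e_j}y\|\le n$ and
\[
\dist(X_{e_j}y,U_j)\ge e^{-1}n^{-4}(1-n^{-10})-n^{-9}\ge n^{-5}.
\]
So every unit vector $u\in V_{e_j}$ satisfies $\dist(u,U_j)\ge n^{-6}$.

Now let $v$ be any unit vector in $V_{i-1}=C_jV_{e_j}$. Write $v=C_ju/\|C_ju\|$ with a unit vector $u\in V_{e_j}$. On $\mathcal A$,
\[
\|X_iv\|=\frac{\|B_ju\|}{\|C_ju\|}\ge\frac{\sigma_{n-2d}(B_j)\dist(u,U_j)}{\|C_j\|}\ge n^{-6}e^{-\ell/2}>e^{-\ell}.
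\]
The probability in the statement is therefore at most the sum of the bounds \eqref{eq:A} and \eqref{eq:windows}, which is less than $\ell^{-2}$.
\end{proof}

\begin{lemma}\label{lem:sing}
If $M\to\infty$ and $\kappa(M)=o(n^2)$, then \eqref{eq:limits} holds for every $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the event that $\tau_i\ge c_\alpha$ for all $i\le\min(M,n^3)$, and $\tau_i>e^{-i^2}$ for all $n^3<i\le M$. Consider the first index at which $\Omega$ fails. By \eqref{eq:smin} and Proposition \ref{prop:key},
\[
\P(\Omega^c)\le n^3e^{-cn}+\sum_{i>n^3}i^{-4}=o(1).
\]
The terms of \eqref{eq:loss} with $i\le n^3$ vanish. Each of the others is at most
\[
n^6\,\P(\tau_i<c_\alpha)+\int_{n^6}^{i^2}\P(\tau_i\le e^{-\ell},\,\Omega)\,d\ell\le n^6e^{-cn}+n^{-6}.
\]
Hence Lemma \ref{lem:reduce} applies.
\end{proof}

\subsection{The eigenvalues}

We pass from singular values to eigenvalues using only the randomness of the last factor. We need the following bound of Tao and Vu \cite{TV}, in the form of \cite[Lemma 4.11]{BC}. There are $c,\gamma>0$ such that, for any sequence of deterministic matrices $A$, with probability $1-o(1)$,
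\begin{equation}\label{eq:TV}
\sigma_{n-j}(X-A)\ge cj/n\qquad\text{for all }n^{1-\gamma}\le j\le n-1.
\end{equation}
The least singular value estimate in the next proof is a crude finite-variance form of a theorem of Jain, Sah and Sawhney \cite{JSS}. It uses the distance method of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:close}
Fix $\theta>0$. There is $C>0$ such that, uniformly over deterministic matrices $B$ having at least $\theta n$ singular values greater than or equal to $1$,
\[
\P\Big(|\det(XB-I)|\ge e^{-Cn}\prod_j\max(1,\sigma_j(B))\Big)=1-o(1).
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is invertible, by perturbing its zero singular values and passing to the limit. Put $A=B^{-1}$ and $Z=X-A$. After dividing by $|\det B|$, the desired inequality becomes
\begin{equation}\label{eq:goal}
|\det Z|\ge e^{-Cn}\prod_j\max(1,\sigma_j(A)).
\end{equation}
By the law of large numbers, $\|X\|_{\HS}^2\le2n$ with probability $1-o(1)$. Comparing volumes in the identity
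\[
\begin{bmatrix}I\\-A\end{bmatrix}=\begin{bmatrix}I&0\\-X&I\end{bmatrix}\begin{bmatrix}I\\Z\end{bmatrix},
\]
we get
\[
\prod_j\max(1,\sigma_j(A))\le\prod_j(1+\sigma_j(X))\prod_j(1+\sigma_j(Z)^2)^{1/2}\le e^{3n}\prod_j\max(1,\sigma_j(Z)).
\]
So \eqref{eq:goal} follows if $\prod_j\min(1,\sigma_j(Z))\ge e^{-O(n)}$. By \eqref{eq:TV}, it is enough to show that $\sigma_n(Z)>n^{-15}$ with probability $1-o(1)$.

Let $k=\lfloor\delta n\rfloor$, where $\delta>0$ is a small constant. Call a unit vector \emph{spread} if at least $k$ of its coordinates have modulus at least $n^{-7}$. Let $S$ be spanned by the left singular vectors of $A$ with singular value at most $1$, and let $S_i$ consist of the vectors in $S$ whose $i$-th coordinate vanishes. Then $\dim S_i\ge\theta n-1$ and $\|P_{S_i}A\|\le1$. By Lemma \ref{lem:compress}, except with probability
\[
n^2\binom nke^{-(\theta n-1-k)q(1)},
\]
we have $\sigma_{\min}(P_{S_i}Z|_{\C^J})\ge e^{-1}n^{-4}$ for all $i$ and all sets $J$ of $k$ coordinates. This probability is $o(1)$ if $\delta$ is small enough.

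A unit vector $w$ which is not spread is within $n^{-13/2}$ of some $\C^J$. Since $\|P_{S_i}Z\|\le n+1$, such a vector satisfies $\|P_{S_i}Zw\|>n^{-6}$ for every $i$. The same reasoning applies to $Z^*$. Thus, with probability $1-o(1)$:
\begin{itemize}
\item every unit vector annihilated by $n-1$ rows of $Z$ is spread;
\item every unit vector $y$ with $\|Z^*y\|\le n^{-6}$ is spread.
\end{itemize}

For each $i$, choose a unit vector $w^{(i)}$ annihilated by all rows except the $i$-th, as a measurable function of those rows. Let $\mathcal E_i$ be the event that $w^{(i)}$ is spread and $|(Zw^{(i)})_i|\le n^{-8}$. Given the other rows and a spread $w^{(i)}$, the quantity $(Zw^{(i)})_i$ is a constant plus a linear combination of independent copies of $\xi$. At least $k$ of its coefficients have modulus at least $n^{-15/2}$. The Kolmogorov--Rogozin inequality, applied to its real or imaginary part, gives $\P(\mathcal E_i)=O(k^{-1/2})$.

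Suppose that the two properties above hold and that $\sigma_n(Z)\le n^{-15}$. Then there is a spread vector $y$ with $\|Z^*y\|\le n^{-15}$. Since $|y_i|\,|(Zw^{(i)})_i|=|y^*Zw^{(i)}|\le n^{-15}$, at least $k$ of the events $\mathcal E_i$ occur. By Markov's inequality, this has probability $O(nk^{-3/2})=o(1)$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Then (b) follows from the second limit in \eqref{eq:limits}, which holds by Lemma \ref{lem:sing}.

For (c), let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Pi$ in order of decreasing modulus. For $r\in(0,1)$, set
\[
\varphi_n(r)=\frac1n\sum_j\log\max\big(r,|\lambda_j|^{1/M}\big).
\]
The function $h(x)+(1-x)\log r$ attains its maximum $(r^2-1)/2$ at $x=1-r^2$. By Weyl's inequality $\sum_{j\le k}\log|\lambda_j|\le\Lambda_k(\Pi)$ and Lemma \ref{lem:upper}, with probability $1-o(1)$,
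\[
\varphi_n(r)\le\max_k\Big(\frac{\Lambda_k(\Pi)}{Mn}+\Big(1-\frac kn\Big)\log r\Big)\le\frac{r^2-1}2+o(1).
\]

For the matching lower bound, write $\Pi=X_M\Pi'$, and apply Lemma \ref{lem:sing} to $\Pi'$. With probability $1-o(1)$, at least $(1-r^2)n/2$ singular values of $\Pi'$ exceed $r^M$. Condition on $\Pi'$ and apply Lemma \ref{lem:close} with $B=r^{-M}\Pi'$. Taking $k=\lfloor(1-r^2)n\rfloor$, we find that with probability $1-o(1)$,
\begin{align*}
Mn\,\varphi_n(r)+n\log2&\ge\log|\det(\Pi-r^M)|\\
&\ge\Lambda_k(\Pi')+(n-k)M\log r-Cn\\
&=Mn\Big(\frac{r^2-1}2+o(1)\Big).
\end{align*}
Hence $\varphi_n(r)\to(r^2-1)/2$ in probability. As a function of $\log r$, $\varphi_n$ is convex, and its right derivative is the fraction of indices $j$ with $|\lambda_j|^{1/M}\le r$. This fraction therefore tends to $r^2$ in probability. The spectrum of $Y$ is invariant under rotation by $2\pi/M$, and $M\to\infty$, so (c) follows.

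\medskip
Now assume that (a) fails. Along a subsequence there are $c\in(0,1)$ and $t=t_n\in[1,M]$ with $\log t\ge cn^2q(t)$. In particular $t\ge\exp(cq(1)n^2)$. Choose $a\in\C$ with $\P(|\xi-a|\le e^{-t})=e^{-q(t)}$, and let $s=\lceil cn/4\rceil$ and $k=n-s+2$.

Call a factor \emph{degenerate} if every entry in its first $s$ rows is within $e^{-t}/\sqrt n$ of $a/\sqrt n$. This has probability $e^{-snq(t)}\ge t^{-1/2}$. Since $Mt^{-1/2}\ge t^{1/2}\to\infty$, with probability $1-o(1)$ at least $Mt^{-1/2}/2$ factors are degenerate. A degenerate factor is within $\sqrt n\,e^{-t}$ of a matrix with $s$ equal rows, so its $k$-th singular value is at most $\sqrt n\,e^{-t}$.

Every matrix $A$ satisfies $\Lambda_j(A)\le\sqrt n\,\|A\|_{\HS}$ for all $j$. By subadditivity of $\Lambda_k$, with probability $1-o(1)$,
\[
\frac{\Lambda_k(\Pi)}{Mn}\le\frac1{M\sqrt n}\sum_{i\le M}\|X_i\|_{\HS}-\frac{t-\log n}{2n\sqrt t}.
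\]
The first term has expectation at most one, and $\sqrt t/n\to\infty$. So the left side tends to $-\infty$ in probability. Both $\sigma_k(\Pi)^k$ and $|\lambda_k|^k$ are at most $e^{\Lambda_k(\Pi)}$. Hence $\sigma_k(\Pi)^{1/M}$ and $|\lambda_k|^{1/M}$ tend to zero in probability. A fraction $c/4-o(1)$ of each of the two measures thus moves to the origin, and both (b) and (c) fail.

Finally, if $\xi$ has an atom, then $q$ is bounded above and below on $[1,\infty)$, so $\kappa(M)$ is of order $\log M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
The existence of $\delta$ is equivalent to the boundedness of $\kappa$. Suppose that $\kappa$ is bounded. Choose $M_n\ge n$ so large that, with probability at least $1-1/n$,
\[
\max_j\big|\sigma_j(\Pi)^{1/M_n}-\exp\gamma_j^{(n)}\big|\le1/n.
\]
The claim follows from part (b) of Theorem \ref{thm:main}.

Suppose that $\kappa$ is unbounded, and fix $n\ge2$. There are $t_j\to\infty$ with $\log t_j\ge j\,q(t_j)$. With probability at least $e^{-n^2q(t_j)}\ge t_j^{-n^2/j}$, all entries of $\sqrt n\,X$ lie in one disc of radius $e^{-t_j}$. On this event $\sigma_2(X)\le\sqrt n\,e^{-t_j}$. Therefore
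\[
\E\big(-\log\sigma_2(X)\big)_+\ge(t_j-\log n)\,t_j^{-n^2/j}\to\infty.
\]
Since $\E(\log\sigma_1(X))_+<\infty$, we get $\E\Lambda_2(X)=-\infty$. Subadditivity and the law of large numbers now give $2\gamma_2^{(n)}\le\gamma_1^{(n)}+\gamma_2^{(n)}=-\infty$.
\end{proof}

\begin{thebibliography}{CJP20}

\bibitem[BC12]{BC} C.~Bordenave and D.~Chafa\"i, \emph{Around the circular law}, Probab. Surv. \textbf{9} (2012), 1--89.

\bibitem[BQ16]{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem[CJP20]{CJP} R.~Chaudhuri, V.~Jain, and N.~S.~Pillai, \emph{Universality and least singular values of random matrix products: a simplified approach}, arXiv preprint, July 2020.

\bibitem[GT10]{GT} F.~G\"otze and A.~Tikhomirov, \emph{On the asymptotic spectrum of products of independent random matrices}, arXiv:1012.2710.

\bibitem[Han26]{Han} Y.~Han, \emph{The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law}, arXiv:2609.01295.

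\bibitem[HJ25]{HJ} B.~Hanin and T.~Jiang, \emph{Global universality of singular values in products of many large random matrices}, arXiv preprint, 2025.

\bibitem[HP21]{HP} B.~Hanin and G.~Paouris, \emph{Non-asymptotic results for singular values of Gaussian matrix products}, Geom. Funct. Anal. \textbf{31} (2021), 268--324.

\bibitem[HS26]{HS} Y.~Han and Z.~Song, \emph{A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.

\bibitem[IN92]{IN} M.~Isopi and C.~M.~Newman, \emph{The triangle law for Lyapunov exponents of large random matrices}, Comm. Math. Phys. \textbf{143} (1992), 591--598.

\bibitem[JSS22]{JSS} V.~Jain, A.~Sah, and M.~Sawhney, \emph{On the smoothed analysis of the smallest singular value with discrete noise}, Bull. Lond. Math. Soc. \textbf{54} (2022), 369--388.

\bibitem[KM15]{KM} V.~Koltchinskii and S.~Mendelson, \emph{Bounding the smallest singular value of a random matrix without concentration}, Int. Math. Res. Not. (2015), 12991--13008.

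\bibitem[New86]{New} C.~M.~Newman, \emph{The distribution of Lyapunov exponents: exact results for random matrices}, Comm. Math. Phys. \textbf{103} (1986), 121--126.

\bibitem[OS11]{OS} S.~O'Rourke and A.~Soshnikov, \emph{Products of independent non-Hermitian random matrices}, Electron. J. Probab. \textbf{16} (2011), 2219--2245.

\bibitem[RV08]{RV} M.~Rudelson and R.~Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. \textbf{218} (2008), 600--633.

\bibitem[Sil95]{Sil} J.~W.~Silverstein, \emph{Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices}, J. Multivariate Anal. \textbf{55} (1995), 331--339.

\bibitem[Tik23]{Tik} K.~Tikhomirov, \emph{On pseudospectrum of inhomogeneous non-Hermitian random matrices}, arXiv preprint, 2023.

\bibitem[TV10]{TV} T.~Tao and V.~Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M.~Krishnapur, Ann. Probab. \textbf{38} (2010), 2023--2065.

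\end{thebibliography}

\end{document}
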